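\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Hy}{\mathbf H}
\newcommand{\G}{\mathbf G}
\newcommand{\sG}{\widetilde{\mathbf G}}
\newcommand{\PP}{\mathbf P}
\newcommand{\sP}{\widetilde{\mathbf P}}
\newcommand{\M}{\mathbf M}
\newcommand{\La}{\mathcal L}
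\newcommand{\Ar}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\Hc}{H_{\mathrm{ct}}}
\newcommand{\bs}{\backslash}

\begin{document}
\title[Fundamental classes of hyperbolic lattices]{Fundamental classes of hyperbolic lattices and their arithmetic part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emery and Mila proved that the fundamental class of a pseudo-arithmetic lattice of the first type in $\PO(n,1)$, $n>3$, is a rational combination of classes of arithmetic lattices. We determine how far this extends. For $n$ even no hypothesis is needed: the classes of all lattices are proportional. For $n$ odd we give a necessary and sufficient condition for the homology of a non-trialitarian ambient group to be spanned by classes of arithmetic lattices of the first type. The condition covers the quaternionic pseudo-admissible groups and some groups over fields that are not totally real. For trialitarian groups the analogous statement fails. Nevertheless, in odd dimensions the covolume of every pseudo-arithmetic lattice, of any type, is a rational combination of special values of quadratic $L$-functions.
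\end{abstract}
\maketitle

\section{Introduction}

In dimension $3$, the rational relations between fundamental classes of hyperbolic manifolds are governed by the Bloch groups of their trace fields (see \cite{NY}). For $n>3$, Emery and Mila \cite{EM} attached to the ambient group $\G$ of a lattice a substitute $\La(\G)$ for the Bloch group. They found generators for it under two assumptions on $\G$. Here we compute $\La(\G)$ for every $\G$, and we locate the classes of arithmetic lattices in it.

The main results are Theorem~\ref{thm:even}, for even dimensions, and Theorem~\ref{thm:odd}, for odd dimensions. The consequences for volumes are given in Theorem~\ref{thm:vol}.

\subsection{Ambient groups}
Throughout $n>3$. Let $q=-x_0^2+x_1^2+\dots+x_n^2$, and let $\PP$ be the identity component of the projective orthogonal group of $q$, an adjoint $\Q$-group. We write $G=\PO(n,1)^\circ$; for $n$ odd $G=\PP(\R)$.

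For a number field $K\subset\R$, a \emph{$K$-form} means a $K$-group $\G$ together with an isomorphism $\G_\R\cong\PP_\R$. We put $\G(K)^\circ=\G(K)\cap G$. By Vinberg \cite{Vin}, a lattice $\Gamma\subset G$ with adjoint trace field $K$ lies in $\G(K)$ for a unique $K$-form $\G$, its \emph{ambient group}.

We recall the terminology of \cite{EM}. A $k$-form is \emph{admissible} if $k$ is totally real and the group is compact at every non-identity place. The ambient groups of arithmetic lattices are the admissible forms. A $K$-form is \emph{pseudo-admissible over $K/k$} if it is the scalar extension of an admissible $k$-form to a totally real multiquadratic extension $K$. It is \emph{of the first type} if that $k$-form can be taken to come from a quadratic form. A lattice is \emph{quasi-arithmetic} if its ambient group is admissible, and \emph{pseudo-arithmetic} if its ambient group is pseudo-admissible.

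\subsection{Fundamental classes}
Let $\Omega=\partial\Hy^n$. A torsion-free lattice $\Gamma\subset G$ has a fundamental class $[\Gamma]$ in the relative homology $H_n(G,\Omega;\Q)$ of the abstract group $G$. The signed volume of simplices defines a linear map $v\colon H_n(G,\Omega;\Q)\to\R$ with $v([\Gamma])=\vol(\Gamma\bs\Hy^n)$; see \cite[Sect.~3]{Eme}. For any other lattice of $\PO(n,1)$ we use a torsion-free subgroup of finite index contained in $G$, and divide its class by the index.

Let $\La(\G)$ be the image of $H_n(\G(K)^\circ;\Q)$ in $H_n(G,\Omega;\Q)$. It contains the class of each lattice with ambient group $\G$. Let $\Ar$ be the $\Q$-span of the classes of all arithmetic lattices.

The result to be improved is \cite[Theorems 1.11 and 3.5]{EM}: if $\G$ is pseudo-admissible over $K/k$ and of the first type, then $\La(\G)$ is spanned by the classes of $[K:k]$ arithmetic lattices. The case $K=k$, for all types, is due to Emery \cite{Eme}. Not every lattice is pseudo-arithmetic: Kolpakov \cite{Kol} has found lattices in $\PO(4,1)$ whose trace field is not totally real.

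\subsection{Even dimensions}
Here both assumptions can be dropped, and one generator is enough. This settles the even case of \cite[Remark 3.6]{EM}.

\begin{theorem}\label{thm:even}
Let $n$ be even. There is a class $\omega\ne0$ such that $\La(\G)=\Q\omega$ for every $K$-form $\G$, and $[\Gamma]=\chi(\Gamma)\,\omega$ for every lattice $\Gamma\subset\PO(n,1)$.
\end{theorem}

\subsection{Odd dimensions}
Let $n=2m-1$, so that $\G$ has type $D_m$. We call $\G$ \emph{classical} unless $n=7$ and $\G$ is trialitarian. A classical $K$-form has a \emph{discriminant} $d\in K^\times/K^{\times2}$, with $d>0$: the field $K(\sqrt d)$ is the smallest extension over which $\G$ is an inner form of $\PP$. For the group of a quadratic form $f$ one has $d=-\det f$.

\begin{definition}
An \emph{admissible pair} $(k,\delta)$ consists of a totally real number field $k\subset\R$ and a class $\delta\in k^\times/k^{\times2}$ that is positive at the identity place and negative at all others. It is \emph{subordinate} to $(K,d)$ if $k\subset K$ and $\delta\in dK^{\times2}$. We call $(K,d)$ a \emph{pseudo-admissible pair} if $K$ is a totally real multiquadratic extension of $k$ for some subordinate pair $(k,\delta)$.
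\end{definition}

An admissible pair gives the arithmetic lattice $\Gamma_{k,\delta}$ of integral automorphisms of the form $-\delta x_0^2+x_1^2+\dots+x_n^2$ over $k$. Let $\Ar_0\subset\Ar$ be the span of the classes $[\Gamma_{k,\delta}]$.

\begin{theorem}\label{thm:odd}
Let $n$ be odd, and let $\G$ be a classical $K$-form of discriminant $d$.
\begin{enumerate}
\item The subspace $\La(\G)$ depends only on $(K,d)$. Its dimension is the number of complex places of $K$ plus the number of real places at which $d$ is positive.
\item The classes $[\Gamma_{k,\delta}]$ are linearly independent. Those with $(k,\delta)$ subordinate to $(K,d)$ form a basis of $\La(\G)\cap\Ar_0$. If $n\neq7$, or if $K$ is totally real, this space equals $\La(\G)\cap\Ar$.
\item The following are equivalent.
\begin{enumerate}
\item $\La(\G)\subset\Ar_0$.
\item $\sum[k:\Q]=[K:\Q]$, where the sum runs over the admissible pairs $(k,\delta)$ subordinate to $(K,d)$.
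\item $K$ is multiquadratic over its maximal totally real subfield $K^+$, the set $K^+\cap dK^{\times2}$ is nonempty, and $(K^+,e)$ is a pseudo-admissible pair for each $e$ in this set.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $K$ totally real, (c) says that $(K,d)$ is a pseudo-admissible pair. This holds for all classical pseudo-admissible groups, including those defined by skew-Hermitian forms over quaternion algebras. It does not require $\G$ to descend to $k$: only the discriminant has to. The condition can also hold when $K$ has complex places.

\begin{example}
Let $K=\Q(\sqrt[4]2)$ and $d=1$. The pairs $(\Q,1)$, $(\Q,2)$ and $(\Q(\sqrt2),\sqrt2)$ are subordinate, and $1+1+2=[K:\Q]$. Hence $\La(\G)$ has a basis of three arithmetic classes, defined over two different fields.
\end{example}

Theorem~\ref{thm:odd} concerns the whole space $\La(\G)$. The next result treats trialitarian groups, and gives a converse for individual lattices.

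\begin{theorem}\label{thm:converse}
Let $n$ be odd.
\begin{enumerate}
\item If $\G$ is trialitarian and pseudo-admissible over $K/k$, then $\La(\G)$ has dimension $[K:k]$, while $\La(\G)\cap\Ar$ has dimension $1$.
\item Let $\Gamma$ be a uniform lattice with ambient group $\G$ over a totally real field $K$. Suppose that at each place $\G$ is compact or isomorphic to $\PP_\R$. Then $[\Gamma]\in\Ar$ if and only if $\Gamma$ is quasi-arithmetic, or $\G$ is classical and $(K,d)$ is a pseudo-admissible pair.
\end{enumerate}
\end{theorem}

\subsection{Volumes}
Let $\G_0$ be an admissible $k$-form and let $a\in k$ be totally positive. We define a Hecke character $\psi_a$ of order at most $2$. If $\G_0$ is classical of discriminant $\delta$, then $\psi_a$ is the character of $k(\sqrt{(-1)^{m-1}a\delta})/k$. If $\G_0$ is trialitarian, with associated cubic extension $E/k$, then $\psi_a$ is the character of $E(\sqrt a)/E$.

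\begin{theorem}\label{thm:vol}
Let $n=2m-1$, and let $\Gamma\subset\PO(n,1)$ be a pseudo-arithmetic lattice over $K/k$, of any type, with ambient group $\G_{0,K}$. Let $S$ be the kernel of $k^\times/k^{\times2}\to K^\times/K^{\times2}$. Then
\[
\vol(\Gamma\bs\Hy^n)\in\sum_{a\in S}\Q\cdot\pi^{m-1}L'(\psi_a,1-m).
\]
If $\G_0$ is classical of discriminant $\delta$, then $[\Gamma]=\sum_{a\in S}\beta_a[\Gamma_{k,a\delta}]$ for unique $\beta_a\in\Q$.
\end{theorem}

\subsection{Scissors congruences}
Relations between fundamental classes can be realized by cutting and pasting. In the next statement manifolds may be disconnected, and classes are added over the components.

\begin{cor}\label{cor:scissors}
Let $M$ and $M'$ be closed orientable hyperbolic $n$-manifolds with the same fundamental class. For $n$ even this just means that they have the same volume. Then for some $N\ge1$, one can cut $N$ copies of $M$ into finitely many geodesic polytopes and reassemble these into $N$ copies of $M'$.
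\end{cor}

\subsection{Final remarks}
\subsubsection{}
As in \cite{Eme,EM}, the main input is the theorem of Borel and Yang \cite{BY}. The comparison with a smaller group in Prop.~\ref{prop:inj} is modelled on their treatment of the rank conjecture. The function $F$ of Sect.~\ref{sec:F} lists, up to signs and normalization, the Borel regulators of the class in $K_n(\Qb)\otimes\Q$ that Goncharov \cite{Gon} attaches to a hyperbolic manifold. His use of half-spin representations reappears in Sect.~\ref{sec:L}. What we add is that $F$ determines the fundamental class, together with the analysis of the arithmetic part.

\subsubsection{}
We construct no new lattices, and we know of no pseudo-arithmetic lattice that is neither quasi-arithmetic nor of the first type. Our independence statements concern homology classes; we do not prove that the corresponding real numbers are independent. We also leave open the signs of the $\beta_a$, and the following.

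\begin{question}
Is $\La(\G)$ always spanned by the classes of the lattices contained in $\G(K)$?
\end{question}

\section{Conjugate volumes}

In this section we show that an algebraic homology class is determined by its volume when $n$ is even, and by the volumes of its Galois conjugates when $n$ is odd.

\subsection{Continuous cohomology}
Continuous cohomology $\Hc^*$ is taken with real coefficients, and a tilde denotes the simply connected cover. We use the following result (\cite[Theorem 2.1]{BY}; see also \cite[Theorem 4.1]{Eme}).

\begin{theorem}[Borel--Yang]\label{thm:BY}
Let $\sG$ be a simply connected absolutely simple group over a number field $K$. Then restriction $\Hc^*(\sG(K\otimes_\Q\R))\to H^*(\sG(K);\R)$ is an isomorphism.
\end{theorem}

The continuous cohomology of a connected linear reductive group is, functorially, the cohomology of its compact dual \cite[Sect.~10]{Bor74}. In particular it satisfies the K\"unneth formula and is invariant under isogenies. For $G$ it has a basis consisting of $1$ and the volume class, in degree $n$.

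For a complex group the compact dual is a maximal compact subgroup. The cohomology is then the exterior algebra on the primitive classes. An invariant polynomial of degree $j$ on the Lie algebra transgresses to a primitive class of degree $2j-1$. Products of invariants of positive degree transgress to $0$, and a set of basic invariants gives a basis of the primitive classes.

\begin{lemma}\label{lem:real}
Let $\mathbf J$ be a connected semisimple $\R$-group. Let $\kappa$ be the complex conjugation of $\mathbf J(\C)$, and $\theta$ the holomorphic extension of a Cartan involution. On the primitive classes in $\Hc^*(\mathbf J(\C))$ we have $\kappa^*=-\theta^*$. A primitive class $x$ restricts to zero on $\mathbf J(\R)^\circ$ if and only if $\kappa^*x=-x$.
\end{lemma}

\begin{proof}
The involution $\theta\kappa$ is a Cartan involution of $\mathbf J(\C)$; let $U$ be its fixed group. It acts by $-1$ on the tangent space of $\mathbf J(\C)/U$ at the base point, hence by $-1$ on classes of odd degree. This proves the first claim.

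If $\kappa^*x=-x$ then $x$ restricts to zero, since $\kappa$ fixes $\mathbf J(\R)$. On compact duals, restriction is induced by the map $U/(U^\theta)^\circ\to U$, $u\mapsto u\theta(u)^{-1}$. The pull-back of a primitive $x$ to $U$ along this map is $x-\theta^*x=x+\kappa^*x$. This gives the converse.
\end{proof}

\subsection{Algebraic classes}
Let $\Qb\subset\C$ be the field of algebraic numbers and $A=\Qb\cap\R$. Let $\La$ be the image of $H_n(\PP(A)\cap G;\Q)$ in $H_n(G,\Omega;\Q)$. It is the union of the spaces $\La(\PP_K)$. For any subgroup $\Lambda\subset G$ the definition of relative homology gives an exact sequence
\begin{equation}\label{eq:exact}
H_n(\Lambda;\Q\Omega)\to H_n(\Lambda;\Q)\to H_n(\Lambda,\Omega;\Q)\to H_{n-1}(\Lambda;\Q\Omega),
\end{equation}
where $H_j(\Lambda;\Q\Omega)=\bigoplus_{x\in\Lambda\bs\Omega}H_j(\Lambda_x;\Q)$.

Let $\G$ be a $K$-form. Since $A$ is real closed, the $A$-points of the variety of isomorphisms $\G\to\PP$ are dense in its real points. Conjugation by $G$ acts trivially on $H_n(G,\Omega;\Q)$. We may and will therefore assume that $\G_\R\cong\PP_\R$ comes from an isomorphism $\iota\colon\G_A\to\PP_A$. In particular $\La(\G)\subset\La$.

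The next lemma is essentially \cite[Lemmas 3.2 and 3.7]{EM}; we recall the arguments, which go back to \cite{Eme}.

\begin{lemma}\label{lem:basic}
The map $H_n(\sG(K);\Q)\to H_n(\G(K)^\circ;\Q)$ is onto. If $\Gamma\subset\G(K)$ is a lattice, then $[\Gamma]\in\La(\G)$.
\end{lemma}

\begin{proof}
Put $\Lambda=\G(K)^\circ$. The map $\sG(K)\to\Lambda$ has finite kernel, and its image is normal with torsion abelian quotient. The first claim follows from the Hochschild--Serre spectral sequence.

For the second we may take $\Gamma\subset\Lambda$ torsion-free. By \eqref{eq:exact} it suffices to show that, for each cusp $x$, the fundamental class of $\Gamma_x$ vanishes in $H_{n-1}(\Lambda_x;\Q)$. A multiple of it comes from the translation subgroup of $\Gamma_x$. The Zariski closure $\mathbf U$ of that subgroup is the unipotent radical of a parabolic $K$-subgroup. A $K$-cocharacter defining this parabolic provides an element of $\Lambda_x$ that acts on $\mathbf U(K)$ as multiplication by an integer $r>1$. It acts by $r^{n-1}$ on $H_{n-1}(\mathbf U(K);\Q)$ and trivially on $H_{n-1}(\Lambda_x;\Q)$. So the map between these two spaces is zero.
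\end{proof}

\subsection{The volume function}\label{sec:F}
In this subsection $n$ is odd. Let $\tau$ be the automorphism of $\PP$ induced by $x_0\mapsto-x_0$. It is a Cartan involution of $G$, and it changes the sign of the Pfaffian. By Lemma~\ref{lem:real} the transgression of the Pfaffian has a multiple
\[
b\in\Hc^n(\PP(\C))
\]
that restricts to the volume class of $G$. It is fixed by complex conjugation, and $\tau^*b=-b$.

Let $\cG=\Gal(\Qb/\Q)$, and let $c\in\cG$ be complex conjugation. For $\xi\in H_n(\PP(A);\R)$ we define a locally constant function on $\cG$ by
\[
F_\xi(\sigma)=\langle b,\sigma_*\xi\rangle .
\]
It satisfies $F_\xi(1)=v(\xi)$ and $F_\xi(c\sigma)=F_\xi(\sigma)$.

\begin{lemma}\label{lem:F}
The function $F_\xi$ depends only on the image of $\xi$ in $\La\otimes\R$.
\end{lemma}

\begin{proof}
Suppose that this image is zero. By \eqref{eq:exact}, the image of $\xi$ in $H_n(G;\R)$ comes from the stabilizer $\R^{n-1}\rtimes(\R_{>0}\times\SO(n-1))$ of a point of $\Omega$. The homothety of ratio $2$ is central in the Levi factor and acts by $2^j$ on $H_j(\R^{n-1};\R)$. So the stabilizer has the same homology as its Levi factor.

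The Levi factor lies in the $\Q$-subgroup $\mathbf L\subset\PP$ that is the image of $\SO(1,1)\times\SO(n-1)$. Extending $\sigma$ to an automorphism of $\C$, we see that $\sigma_*\xi\in H_n(\PP(\C);\R)$ comes from $\mathbf L(\C)$. On the Lie algebra of $\mathbf L$ the Pfaffian is a product of two Pfaffians. Hence $b$ vanishes on $\mathbf L(\C)$.
\end{proof}

\subsection{Injectivity}
Let $\M\subset\sP$ be the spin group of the form $x_1^2+\dots+x_{n-1}^2$. The group $\M(\R)$ fixes a point of $\Omega$ and a point of $\Hy^n$.

\begin{prop}\label{prop:inj}
Let $\xi\in H_n(\PP(A)\cap G;\R)$. Assume that $v(\xi)=0$ if $n$ is even, and that $F_\xi=0$ if $n$ is odd. Then $\xi$ comes from $H_n(\M(A);\R)$. Consequently $v$ (for $n$ even) and $F$ (for $n$ odd) are injective on $\La\otimes\R$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic} we may lift $\xi$ to $H_n(\sP(K);\R)$ for some number field $K\subset\R$. Choose $a\in K$ positive at the identity place and negative at the other real places, and put $K'=K(\sqrt a)\subset\R$. Every real embedding of $K'$ is the identity on $K$. It suffices to show that $\xi$ is annihilated by the kernel of
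\begin{equation}\label{eq:res}
H^n(\sP(K');\R)\to H^n(\M(K');\R).
\end{equation}

The group $\M$ is anisotropic over $K'$, so $\M(K')$ contains a uniform lattice of $\M(K'\otimes\R)$. Restriction to a uniform lattice is injective on continuous cohomology. By Theorem~\ref{thm:BY}, the kernel of \eqref{eq:res} is therefore the degree $n$ part of the kernel of the tensor product of the maps
\[
\mathrm{res}_w\colon\Hc^*(\sP(K'_w))\to\Hc^*(\M(K'_w)),\qquad w\mid\infty .
\]
That kernel is the ideal generated by the kernels of the $\mathrm{res}_w$. We compute these in degrees at most $n$.

If $w$ is real, the kernel is spanned by the volume class.

Let $w$ be complex and $n=2m$. Basic invariants are the $\mathrm{tr}\,X^{2j}$, with $j\le m$ for $\sP$ and $j\le m-1$ for $\M$. The kernel begins in degree $4m-1>n$.

Let $w$ be complex and $n=2m-1$. Basic invariants for $\sP$ are the Pfaffian and the $\mathrm{tr}\,X^{2j}$ with $j\le m-1$. The Pfaffian restricts to $0$. The traces with $j\le m-2$ restrict to part of a set of basic invariants for $\M$. The last trace gives a class of degree $4m-5>n$. So in degrees at most $n$ the kernel is $\R b$.

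Thus the kernel of \eqref{eq:res} is spanned by the volume classes at the real places and, for $n$ odd, the classes $b$ at the complex places. For $n$ even each of these takes the value $v(\xi)$ on $\xi$, by the choice of $K'$. For $n$ odd each takes a value of $F_\xi$. This proves the first claim. The second follows from \eqref{eq:exact}, since $\M(A)$ fixes a point of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The $\R$-linear map $v\colon\La\otimes\R\to\R$ is injective, so $\dim_\Q\La\le1$. By Theorem~\ref{thm:BY} the volume class is nonzero on $\sG(K)$. Hence $\La(\G)=\La$ is a line. The classes of lattices are then proportional to their covolumes, and so to their Euler characteristics by the Gauss--Bonnet theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scissors}]
Let $\mathcal P$ be the scissors congruence group of $\Hy^n$, and let $x\in\Hy^n$ be fixed by $\M(\R)$. Sending $(g_0,\dots,g_n)$ to the signed simplex with vertices $g_ix$ defines a homomorphism $H_n(G;\Z)\to\mathcal P$. It takes the class of a closed manifold to the class of a fundamental polytope (see \cite{Dup}), and it kills every class that comes from $\M(A)$.

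Conjugate the lattices involved into $\PP(A)$. By Lemma~\ref{lem:F} and Prop.~\ref{prop:inj}, the difference of the classes of $M$ and $M'$ comes from $\M(A)$ over $\R$, hence over $\Q$. So $M$ and $M'$ have the same class in $\mathcal P\otimes\Q$. By Zylev's theorem, polytopes with the same class in $\mathcal P$ are equidecomposable; see \cite{Sah}.
\end{proof}

\section{The arithmetic part of $\La(\G)$}

From now on $n=2m-1$ is odd. We describe $\La(\G)$ by a representation of $\cG$, and deduce Theorems~\ref{thm:odd} and~\ref{thm:converse}. We write $\cG_K=\Gal(\Qb/K)$, and we let $\cG$ act on functions on $\cG$ by left translation. All modules below have finite dimension and the action factors through a finite group, so they are semisimple.

\subsection{The Galois module of a form}
The outer automorphism group of $\PP_\C$ is the symmetry group of the Dynkin diagram, and it acts on $\Hc^n(\PP(\C))$. For $n\ne7$ it is $\{1,\tau\}$.

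For $n=7$ it is $S_3$. It permutes the transgressions $y_0,y_+,y_-$ of $\mathrm{tr}\,X^4$ in the vector and half-spin representations. The difference of the two half-spin traces is a nonzero multiple of the Pfaffian, so after a common rescaling
\begin{equation}\label{eq:spin}
b=y_+-y_- .
\end{equation}
Hence the orbit of $b$ spans the irreducible $2$-dimensional representation of $S_3$. Since $\tau$ fixes $y_0$ and exchanges $y_\pm$, Lemma~\ref{lem:real} shows that $y_0$ and $y_\pm$ restrict on $G$ to $0$ and $\pm\frac12$ times the volume class.

An element $\sigma\in\cG$ acts on the diagram of $\PP$ through some $t_\sigma\in\{1,\tau\}$. We write $t_\sigma^*b=\varepsilon(\sigma)b$.

Let $\G$ be a $K$-form. For $\sigma\in\cG$ the conjugate group $\G^\sigma$ depends only on $\sigma\cG_K$, and $\sigma\iota$ is an isomorphism $\G^\sigma\to\PP$ over $\Qb$. Put
\[
b_\sigma=(\sigma\iota)^*b\in\Hc^n(\G^\sigma(\C)).
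\]
Let $V_\sigma$ be the span of the $b_{\sigma h}$ with $h\in\cG_K$. We define $I(\G)$ as the space of functions $F\colon\cG\to\R$ such that, on each coset $\sigma\cG_K$, we have $F(\sigma h)=\lambda(b_{\sigma h})$ for some linear form $\lambda$ on $V_\sigma$.

For $h\in\cG_K$ put $a_h=(h\iota)\iota^{-1}$ and $\rho(h)=(t_ha_h)^*$. Then $\rho$ is the representation of $\cG_K$ given by its action on the Dynkin diagram of $\G$. Let $V$ be the span of $\rho(\cG_K)b$. The automorphism $\sigma(a_h)$ has the same outer class as $t_\sigma a_ht_\sigma$, so
\[
b_{\sigma h}=\varepsilon(\sigma h)\,(\sigma\iota)^*t_\sigma^*\rho(h)b .
\]
Thus $F\in I(\G)$ if and only if for each $\sigma$ there is $\lambda\in V^*$ with
\begin{equation}\label{eq:I}
F(\sigma h)=\varepsilon(h)\lambda(\rho(h)b)\qquad\text{for all }h\in\cG_K .
\end{equation}
So $I(\G)$ is stable under $\cG$, and it is the module induced from $\varepsilon\otimes V^*$. As $\iota$ is real, its elements satisfy $F(\sigma c)=F(\sigma)$.

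For $n=7$ the element $c\in\cG_K$ acts on the diagram as $\tau$. So in all dimensions there are two cases.
\begin{itemize}
\item If $\G$ is classical, $\cG_K$ acts on the diagram through $\{1,\tau\}$ and $V=\R b$. We have $a_h^*b=\chi_d(h)b$, where $\chi_d$ is the character of $K(\sqrt d)/K$. Hence $I(\G)$ is the space
\[
I(K,d)=\{F : F(\sigma h)=\chi_d(h)F(\sigma)\text{ for all }\sigma\in\cG,\ h\in\cG_K\},
\]
of dimension $[K:\Q]$.
\item If $\G$ is trialitarian, $\cG_K$ acts through all of $S_3$, and $V$ is irreducible of dimension $2$.
\end{itemize}

Let $I(\G)^c$ be the subspace fixed by $c$.

\begin{prop}\label{prop:image}
The map $\xi\mapsto F_\xi$ is an isomorphism from $\La(\G)\otimes\R$ to $I(\G)^c$. The $\cG$-module $I(\G)$ is generated by $I(\G)^c$.
\end{prop}

\begin{proof}
Injectivity is Prop.~\ref{prop:inj}. For $\xi\in H_n(\sG(K);\R)$ we have $F_\xi(\sigma)=\langle b_\sigma,\sigma_*\xi\rangle$, where now $\sigma_*\xi\in H_n(\G^\sigma(\C);\R)$ depends only on $\sigma\cG_K$. So $F_\xi\in I(\G)^c$.

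Conversely, an element $F\in I(\G)$ consists of one linear form $\lambda_\sigma$ on $V_\sigma$ for each embedding of $K$. Complex conjugation $\G^\sigma(\C)\to\G^{c\sigma}(\C)$ pulls $b_{c\sigma}$ back to $b_\sigma$. So $F$ is fixed by $c$ exactly when two conditions hold: the forms at two conjugate complex embeddings correspond to each other, and the form at each real embedding is invariant under $\kappa^*$. By Lemma~\ref{lem:real}, the second condition says that $\lambda_\sigma$ factors through the image of $V_\sigma$ in $\Hc^n(\sG^\sigma(\R))$.

Hence $F\in I(\G)^c$ prescribes, for each infinite place $w$, a linear form on a subspace of $\Hc^n(\sG(K_w))$. By Theorem~\ref{thm:BY} the direct sum of these spaces injects into $H^n(\sG(K);\R)$. Some $\xi$ therefore realizes all these forms at once, and $F=F_\xi$.

Finally, $b_1$ is fixed by $\kappa^*$, so $I(\G)^c$ contains a nonzero function supported on $\cG_K$. Since $V$ is irreducible, this function generates the induced module.
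\end{proof}

Together with Prop.~\ref{prop:inj} this gives
\begin{equation}\label{eq:char}
\La(\G)=\{\xi\in\La : F_\xi\in I(\G)\}.
\end{equation}
The proof also shows what a real place contributes to $\dim\La(\G)$: the dimension of the $(-1)$-eigenspace of the Cartan involution on $V_\sigma$. This is $0$ at a compact place and $1$ at the identity place.

\subsection{Arithmetic lines}
If $\G_0$ is admissible, it follows that $\La(\G_0)$ is a line, spanned by the class of any arithmetic subgroup. We call it an \emph{arithmetic line}. The space $\Ar$ is the sum of the arithmetic lines.

\begin{lemma}\label{lem:lines}
\leavevmode
\begin{enumerate}
\item For $\G_0$ admissible the module $I(\G_0)$ is irreducible, and its isomorphism class determines the line $\La(\G_0)$.
\item The sum of the distinct arithmetic lines is direct. If an element of $\Ar$ lies in $\La(\G)$, then so does each of its components.
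\end{enumerate}
\end{lemma}

\begin{proof}
The line $I(\G_0)^c$ generates $I(\G_0)$, and it lies in one summand of any direct sum decomposition. So $I(\G_0)$ is irreducible.

Evaluation at $1$ is a nonzero linear form $\mathrm{ev}$ on $I(\G_0)$. It is fixed by $c$, because $F(c)=F(1)$. Such a form is unique up to a scalar, and $F(\sigma)=\mathrm{ev}(\sigma^{-1}F)$. So the isomorphism class determines $I(\G_0)$ as a space of functions. Now \eqref{eq:char} gives (1).

By (1), distinct arithmetic lines are mapped by $F$ into pairwise non-isomorphic irreducible modules. Hence their sum is direct. The projections onto isotypic components preserve the submodule $I(\G)$, so the last claim follows from \eqref{eq:char}.
\end{proof}

\begin{lemma}\label{lem:tr}
Let $K$ be totally real, $\G$ a $K$-form, and $\G_0$ an admissible $k$-form with $\La(\G_0)\subset\La(\G)$. Then $k\subset K$, the field $k$ is determined by $\G$, and $\G_0$ is classical if and only if $\G$ is. If $\G$ is trialitarian, then $\La(\G)$ contains no other arithmetic line.
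\end{lemma}

\begin{proof}
By Prop.~\ref{prop:image} we have $I(\G_0)\subset I(\G)$. Let $\mathcal N\subset\cG$ be the closed normal subgroup generated by $c$. It lies in $\cG_K$ and in $\cG_k$.

Let $W$ be the space of restrictions to $\cG_K$ of functions in $I(\G)$. It has a nonzero vector fixed by $c$. It is irreducible under $\mathcal N$: in the trialitarian case the image of $\mathcal N$ in $S_3$ is normal and contains $\tau$, so it is $S_3$. The same holds for the space $W_0$ defined by $\G_0$.

Let $\sigma\notin\cG_k$. The functions in $I(\G_0)$ supported on $\sigma\cG_k$ form an $\mathcal N$-module. On it $c$ acts by $-1$, because $\G_0^\sigma(\R)$ is compact. Its image in $W$ must then be zero. Since one of these functions does not vanish at $\sigma$, we get $\sigma\notin\cG_K$. This proves $k\subset K$.

Restriction $W_0\to W$ is a nonzero map between irreducible $\mathcal N$-modules, hence bijective. Comparing dimensions, $\G_0$ and $\G$ are both classical or both trialitarian. Moreover $I(\G)=I(\G_{0,K})$. So the embeddings of $K$ on whose cosets $I(\G)^c$ does not vanish identically are exactly those fixing $k$. This determines $k$.

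Suppose that $\G$ is trialitarian and that $\G_1$ is a second admissible $k$-form with $\La(\G_1)\subset\La(\G)$. Let $\rho_0,\rho_1$ be the $2$-dimensional representations of $\cG_k$ attached to $\G_0,\G_1$. Their restrictions to $\mathcal N$ are isomorphic, and we may assume that they are equal. Both $\rho_i$ then have image $\rho_0(\mathcal N)\cong S_3$. For $h\in\cG_k$ the elements $\rho_0(h)$ and $\rho_1(h)$ induce the same inner automorphism of this group, whose center is trivial. So $\rho_0=\rho_1$, and Lemma~\ref{lem:lines} gives $\La(\G_0)=\La(\G_1)$.
\end{proof}

\subsection{Classical groups}
Let $F_{K,d}\in I(K,d)^c$ be the function equal to $\chi_d$ on $\cG_K$ and to $0$ elsewhere.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
(1) The first claim follows from \eqref{eq:char}. Each pair of conjugate complex embeddings contributes $1$ to the dimension of $I(K,d)^c$. If $\sigma$ is real on $K$, then $h=\sigma^{-1}c\sigma$ lies in $\cG_K$ and $F(c\sigma)=\chi_d(h)F(\sigma)$. Here $\chi_d(h)$ is the sign of $\sigma(d)$. The dimension formula follows.

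(2) By (1), the discriminant of a classical admissible form defines an admissible pair $(k,\delta)$, and its arithmetic line is spanned by $[\Gamma_{k,\delta}]$. The function of this class is $\vol(\Gamma_{k,\delta}\bs\Hy^n)F_{k,\delta}$. So distinct pairs give distinct lines. We have $F_{k,\delta}\in I(K,d)$ if and only if $\cG_K\subset\cG_k$ and $\chi_\delta$ restricts to $\chi_d$. This says that $(k,\delta)$ is subordinate to $(K,d)$. Now apply Lemma~\ref{lem:lines}, and Lemma~\ref{lem:tr} for the last sentence.

(3) The modules $I(k,\delta)$ of the subordinate pairs are pairwise non-isomorphic irreducible submodules of $I(K,d)$. By (2) and Prop.~\ref{prop:image}, condition (a) is equivalent to
\begin{equation}\label{eq:sum}
I(K,d)=\bigoplus_{(k,\delta)\text{ subordinate}}I(k,\delta).
\end{equation}
Counting dimensions shows that \eqref{eq:sum} is equivalent to (b).

Suppose first that $K$ is totally real. If there is no subordinate pair, then (b) and (c) both fail. Otherwise all subordinate pairs have the same field $k$, by Lemma~\ref{lem:tr}. If $(k,\delta)$ is one of them, they are the pairs $(k,a\delta)$ with $a\in k^\times\cap K^{\times2}$; note that such an $a$ is totally positive. Their number is the degree over $k$ of the largest multiquadratic extension of $k$ in $K$. So (b) holds exactly when $K/k$ is multiquadratic, which is (c).

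Now let $K$ be arbitrary, and assume \eqref{eq:sum}. Then subordinate pairs exist, so $K^+\cap dK^{\times2}$ is nonempty. Let $K_1\subset K$ be generated over $K^+$ by the elements $\sqrt{\delta\delta'}$, for subordinate pairs $(k,\delta)$ and $(k',\delta')$. If $\sigma$ fixes $K_1$, then all the values $F_{k,\delta}(\sigma)$ are equal to the same sign. Since $F_{K,d}$ is a linear combination of the $F_{k,\delta}$, we get $F_{K,d}(\sigma)=\pm1$, so $\sigma$ fixes $K$. Hence $K=K_1$ is multiquadratic over $K^+$.

We may therefore assume the first two conditions of (c). They give
\[
I(K,d)=\bigoplus_e I(K^+,e),
\]
where $e$ runs over $K^+\cap dK^{\times2}$ modulo squares of $K^+$. A submodule of a direct sum of pairwise non-isomorphic irreducible modules is a partial sum. So \eqref{eq:sum} holds for $(K,d)$ if and only if it holds for each $(K^+,e)$. The totally real case finishes the proof.
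\end{proof}

\subsection{The converse}
We use volume rigidity (see \cite[Theorem 1.1]{BBI} and the references there). Let $\Gamma\subset G$ be a torsion-free uniform lattice and $\phi\colon\Gamma\to G$ a homomorphism. Then $|v(\phi_*[\Gamma])|\le v([\Gamma])$, with equality only if $\phi$ is conjugation by an isometry of $\Hy^n$.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
(1) At each of the $[K:k]$ noncompact places, the Cartan involution acts on the plane $V_\sigma$ as a transposition of $S_3$. So each contributes $1$ to the dimension. The second claim is Lemma~\ref{lem:tr}.

(2) The condition is sufficient, since $\La(\G)$ is an arithmetic line in the first case and Theorem~\ref{thm:odd} applies in the second.

Assume that $[\Gamma]\in\Ar$, with $\Gamma\subset G$ torsion-free, and put $F=F_{[\Gamma]}$. By Lemmas~\ref{lem:lines} and~\ref{lem:tr}, the components of $[\Gamma]$ lie in arithmetic lines inside $\La(\G)$, all defined over one field $k\subset K$. If $\G$ is classical, let $K_0$ be the largest multiquadratic extension of $k$ in $K$. Otherwise let $K_0=k$.

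We claim that each embedding $s\colon K\to\R$ fixing $K_0$ extends to some $\sigma\in\cG$ with $F(\sigma)=\pm F(1)$. In the classical case any extension will do, since the values $F_{k,\delta}(\sigma)$ for subordinate pairs are all the same sign. In the trialitarian case $F\in I(\G_0)$ for one admissible $k$-form $\G_0$. As $\mathcal N\subset\cG_K$ maps onto $S_3$, we may choose $\sigma$ acting trivially on the diagram of $\G_0$. The claim then follows from \eqref{eq:I}.

In particular $F(\sigma)\neq0$, so $\G^s(\R)$ is not compact. By hypothesis there is an $\R$-isomorphism $j\colon\G^s\to\PP$. Write $\sigma\iota=\alpha\circ j$, with $\alpha$ an automorphism of $\PP_\C$. On $G$ the class $\alpha^*b$ restricts to $\pm1$ or $\pm\frac12$ times the volume class; see \eqref{eq:spin}. Hence
\[
|v((j\circ s)_*[\Gamma])|\ge|F(\sigma)|=v([\Gamma]).
\]
By rigidity $j\circ s$ preserves adjoint traces on $\Gamma$. So $s$ is the identity on $K$, and we conclude that $K=K_0$.

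If $\G$ is classical, this says that $(K,d)$ is a pseudo-admissible pair. If $\G$ is trialitarian, then $K=k$, and $\La(\G)=\La(\G_0)$ is a line by the proof of Lemma~\ref{lem:tr}. Every noncompact place contributes to its dimension, so $\G$ is admissible.
\end{proof}

\section{Special values of $L$-functions}\label{sec:L}

It remains to prove Theorem~\ref{thm:vol}. We write $x\sim y$ when $x\in\Q^\times y$.

\subsection{The classical case}
The pairs subordinate to $(K,\delta)$ are the $(k,a\delta)$ with $a\in S$. By Theorem~\ref{thm:odd} their classes form a basis of $\La(\G_{0,K})$, which gives the second statement. The volume formula for arithmetic lattices, combined with the functional equation, reads
\begin{equation}\label{eq:arith}
\vol(\Gamma_{k,a\delta}\bs\Hy^n)\sim\pi^{m-1}L'(\psi_a,1-m);
\end{equation}
see \cite{Pra,Bro}. Applying $v$ gives the first statement.

\subsection{The trialitarian case}
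By Theorem~\ref{thm:converse} arithmetic lattices do not suffice here, and we use Borel's theorem \cite{Bor77} instead, in the following form. Let $\beta\in\Hc^7(\SL_N(\C))$, for $N$ large, be the transgression of $\mathrm{tr}\,X^4$. Let $E$ be a number field with $r$ complex places. Evaluate $\beta$ on $r$ classes of $H_7(\SL_N(E);\Q)$, at one embedding above each complex place. For a suitable normalization of $\beta$, independent of $E$ and $N$, the determinant of the resulting matrix is a rational multiple of the leading coefficient $\zeta_E^*(-3)$ of $\zeta_E$ at $-3$. (The theorem is usually stated for $K_7(E)$. The class $\beta$ is primitive, so it factors through the indecomposable quotient $K_7(E)\otimes\Q$ of stable homology.)

Let $\G_0$ be trialitarian. We realize $E\subset\C$ as the field of definition over $k$ of the node corresponding to $y_+$. Complex conjugation moves this node at the identity place of $k$. At the compact places it acts trivially on the diagram. So $E$ has exactly one complex place, given by the inclusion.

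Some multiple of the half-spin representation of this node is defined over $E$ \cite{Tits}; call it $R\colon\sG_{0,E}\to\SL_N$. By \eqref{eq:spin} and the remark following it, $R^*\beta$ restricts on $\sG_0(\R)$ to $\mu$ times the volume class, with $\mu\ne0$. Up to a rational factor, $\mu$ does not depend on the form. To find it we apply the same construction to the $\Q$-form $\PP$, where the node is defined over $\Q(i)$. Borel's theorem gives
\[
\mu\vol(\Gamma_{\Q,1}\bs\Hy^7)\sim\zeta_{\Q(i)}'(-3).
\]
Since $\zeta(-3)\in\Q^\times$, comparison with \eqref{eq:arith} yields $\mu\sim\pi^{-3}$.

By Theorem~\ref{thm:BY}, the space $H_7(\sG_0(k);\Q)$ is spanned by one class $\xi_1$, and $v(\xi_1)\neq0$. Borel's theorem for $E$ gives
\[
v(\xi_1)\sim\pi^3\zeta_E'(-3)=\pi^3L'(\psi_1,-3).
\]

Let $a\in S$ be nontrivial. The space $H^7(\sG_0(k(\sqrt a));\R)$ has a basis formed by the volume classes at the two noncompact places, and Galois conjugation exchanges them. So there is an anti-invariant class $\xi_a\in H_7(\sG_0(k(\sqrt a));\Q)$ with $v(\xi_a)\ne0$. As $a$ is totally positive, $E(\sqrt a)$ has exactly two complex places, given by the two embeddings extending $E\subset\C$. At these embeddings, the values of $\beta$ on $R_*\xi_1$ and $R_*\xi_a$ form the matrix
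\[
\mu\begin{pmatrix}v(\xi_1)&v(\xi_1)\\ v(\xi_a)&-v(\xi_a)\end{pmatrix}.
\]
Hence $\mu^2v(\xi_1)v(\xi_a)\sim\zeta^*_{E(\sqrt a)}(-3)=\zeta_E'(-3)L'(\psi_a,-3)$, that is,
\[
v(\xi_a)\sim\pi^3L'(\psi_a,-3).
\]

The images of the $\xi_a$, $a\in S$, in $H_7(\sG_0(K);\Q)$ are nonzero eigenvectors of $\Gal(K/k)$ for distinct characters. By Theorem~\ref{thm:BY} this space has dimension $[K:k]=|S|$, so they form a basis. By Lemma~\ref{lem:basic}, the covolume of $\Gamma$ is a rational combination of the $v(\xi_a)$. This completes the proof of Theorem~\ref{thm:vol}. \qed

\end{document}
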